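# A short proof of the Günther–Schmidt theorems on Chu sequence pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Günther and Schmidt found two families of pairs of Chu sequences whose Pursley–Sarwate criterion tends to 1, and determined their limiting demerit factors. Their proof rests on an asymptotic expansion of incomplete Gauss sums. We give a short, self-contained proof in which every exponential sum is a finite geometric series. It also improves the error term from $O(N^{-1/6})$ to $O(N^{-1/2})$, which is the true order for the criterion. In a separate section we answer their question about which limiting demerit factors are possible.

## 1. Introduction

Let $A=(a_0,\dots,a_{N-1})$ and $B=(b_0,\dots,b_{N-1})$ be *unimodular* sequences, meaning that all entries have modulus 1. Put $a_j=b_j=0$ for all other $j$. The aperiodic correlations are
$$
C_{A,B}(u)=\sum_j a_j\overline{b_{j+u}},\qquad C_A(u)=C_{A,A}(u).
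$$
Note that $C_A(0)=N$ and $C_A(-u)=\overline{C_A(u)}$. The autocorrelation and crosscorrelation demerit factors are
$$
\operatorname{ADF}(A)=\frac{2}{N^2}\sum_{u=1}^{N-1}|C_A(u)|^2,\qquad
\operatorname{CDF}(A,B)=\frac1{N^2}\sum_{u\in\mathbb Z}|C_{A,B}(u)|^2,
$$
and the Pursley–Sarwate criterion is
$$
\operatorname{PSC}(A,B)=\sqrt{\operatorname{ADF}(A)\operatorname{ADF}(B)}+\operatorname{CDF}(A,B).
$$
One always has $\operatorname{PSC}(A,B)\ge1$ [PS, KM]. Equality holds exactly for *Golay pairs*, those with $C_A(u)+C_B(u)=0$ for all $u\neq0$ [KM].

For an integer $r$, the *Chu sequence* $Z_N^{(r)}$ has entries $e^{\pi i rj^2/N}$ for $0\le j<N$.

**Theorem 1.** *Let $X$, $Y$ and $\lambda$ be given by either of the following.*

* **(a)** *$X=Z_N^{(1)}$, $Y=Z_N^{(-1)}$ and $\lambda=0$, where $N\ge1$.*
* **(b)** *$X=Z_N^{(n+1)}$, $Y=Z_N^{(n-1)}$ and $\lambda=\frac12$, where $N=2n\ge2$.*

*Then $\operatorname{ADF}(X)=\operatorname{ADF}(Y)$, and*
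$$
|\operatorname{ADF}(X)-\lambda|\le\frac{8}{\sqrt N},\qquad
0\le\operatorname{PSC}(X,Y)-1\le\frac{10}{\sqrt N}.
$$
*Consequently $\operatorname{CDF}(X,Y)=\operatorname{PSC}(X,Y)-\operatorname{ADF}(X)=1-\lambda+O(N^{-1/2})$.*

Letting $N\to\infty$ gives every assertion of the two main theorems of Günther and Schmidt [GS, Theorems 1 and 2].

### Previous work

The bound $\operatorname{ADF}(Z_N^{(1)})=O(N^{-1/2})$ goes back to Newman [N]; see also Mercer [M]. Schmidt [S] proved that $\sqrt N\operatorname{ADF}(Z_N^{(1)})\to2/\pi$. The limits in (a) follow from Newman's bound and the Pursley–Sarwate inequality
$$
|\operatorname{CDF}(A,B)-1|\le\sqrt{\operatorname{ADF}(A)\operatorname{ADF}(B)}.
$$
The substantial case is (b), where this inequality only confines the limit points of $\operatorname{CDF}$ to $[\frac12,\frac32]$.

The only earlier proof of the limits in (b) that I know is the one in [GS]. For the autocorrelations it treats even and odd $n$ separately, using Schmidt's asymptotics, Taylor estimates and the value of $\zeta(2)$. It then estimates the crosscorrelations shift by shift. This uses Paris's expansion of generalised Gauss sums [P], asymptotics of the complex error function, and a bound of Fiedler, Jurkat and Körner [FJK] for the exceptional shifts. The resulting error in $\operatorname{CDF}$ is $O(N^{-1/6})$. Recent work on peak correlations of Chu sequences [LL] also relies on Paris's expansion.

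### What is new

We reverse the order of the argument. A conjugation symmetry shows that the pair in (b) is almost a Golay pair. This gives $\operatorname{PSC}\to1$ directly, and $\operatorname{CDF}$ follows by subtraction. No individual crosscorrelation is estimated, so no Gauss sum appears. The constant $\frac12$ comes from orthogonality of roots of unity, for even and odd $n$ at once.

Section 2 is the entire proof and uses none of the cited results. Two of its ingredients are classical and are reproved: identity (1), which underlies the Pursley–Sarwate inequality [PS, KM], and Newman's estimate (5). Separating even from odd shifts, and pairing the index $j$ with $N-u-j$, both occur in [GS], where the pairing is applied to crosscorrelations.

Section 3, which is not needed for Theorem 1, answers the question that closes [GS].

## 2. Proof of Theorem 1

### Step 1. Removing the crosscorrelations

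For any $A$ and $B$,
$$
\sum_u|C_{A,B}(u)|^2=\sum_u C_A(u)\overline{C_B(u)},\tag{1}
$$
because both sides equal the sum of $a_j\overline{a_k}\,\overline{b_l}\,b_m$ over all indices with $j+m=k+l$.

If $\operatorname{ADF}(A)=\operatorname{ADF}(B)$, then the geometric mean of these two numbers equals their arithmetic mean. Adding this mean to the expression for $\operatorname{CDF}$ given by (1) yields
$$
\operatorname{PSC}(A,B)-1=\frac1{N^2}\sum_{u=1}^{N-1}|C_A(u)+C_B(u)|^2.\tag{2}
$$

### Step 2. The autocorrelations are geometric series

For integers $L\ge0$ and $v$, put
$$
F(L,v)=\Bigl|\sum_{j=0}^{L-1}e^{2\pi ijv/N}\Bigr|^2.
$$
This depends on $v$ only modulo $N$, and equals $\sin^2(\pi Lv/N)/\sin^2(\pi v/N)$ when $N\nmid v$.

For $A=Z_N^{(r)}$ and $0<u<N$,
$$
C_A(u)=\sum_{j=0}^{N-u-1}e^{-\pi i ru(2j+u)/N},\qquad\text{so}\qquad |C_A(u)|^2=F(N-u,\,ru).\tag{3}
$$
For $0<j<N-u$, the terms with indices $j$ and $N-u-j$ are complex conjugates. The sum without its term $j=0$ is therefore real, and so
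$$
|\operatorname{Im}C_A(u)|\le1.\tag{4}
$$

### Step 3. One estimate

Put $f(v)=\sin^2(\pi v^2/N)/\sin^2(\pi v/N)$ for integers $v$ with $N\nmid v$, and $f(v)=0$ for $N\mid v$. Then $f$ is even and has period $N$, and $F(N-u,u)=f(u)$ for $0<u<N$.

Let $1\le v\le N/2$. The inequalities $|\sin vx|\le v|\sin x|$ and $\sin(\pi v/N)\ge2v/N$ give $f(v)\le v^2$ and $f(v)\le N^2/(4v^2)$. Taking the geometric mean gives $f(v)\le N/2$. Since $\sum_{v>x}v^{-2}\le2/x$ for $x\ge1$,
$$
T:=\sum_{v\bmod N}f(v)\le2\Bigl(\sum_{1\le v\le\sqrt N}\frac N2+\sum_{v>\sqrt N}\frac{N^2}{4v^2}\Bigr)\le2N^{3/2}.\tag{5}
$$

### Step 4. The pair (a)

Here $C_Y(u)=\overline{C_X(u)}$, and $|C_X(u)|^2=f(u)$ for $0<u<N$ by (3). Hence
$$
\operatorname{ADF}(X)=\operatorname{ADF}(Y)=2T/N^2\le4/\sqrt N,
$$
and (2) gives $0\le\operatorname{PSC}(X,Y)-1\le4T/N^2\le8/\sqrt N$.

### Step 5. The pair (b)

Now $N=2n$, and all shifts $u$ below satisfy $0<u<N$. The entries of $X$ and $Y$ satisfy $x_jy_j=e^{\pi ij^2}=(-1)^j$, so
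$$
C_Y(u)=(-1)^u\,\overline{C_X(u)}.
$$
In particular $\operatorname{ADF}(X)=\operatorname{ADF}(Y)$.

*The criterion.* For even $u$ we have $(n+1)u\equiv u\pmod N$. Thus $|C_X(u)|^2=f(u)$ by (3), and $|C_X(u)+C_Y(u)|^2\le4f(u)$. For odd $u$ we have $|C_X(u)+C_Y(u)|=2|\operatorname{Im}C_X(u)|\le2$ by (4). So (2) gives
$$
0\le\operatorname{PSC}(X,Y)-1\le\frac{4T+4n}{N^2}\le\frac{10}{\sqrt N}.
$$

*The demerit factor.* For odd $u$ put $v=u-n$, which runs through $V=\{1-n,\,3-n,\,\dots,\,n-1\}$. Then $(n+1)u\equiv v\pmod N$ and $N-u=n-v$, so (3) gives
$$
|C_X(u)|^2=F(n-v,v)=F(n,v)+(-1)^vf(v).
$$
The second equality is trivial for $v=0$. For $v\ne0$ it is the identity
$$
\sin^2(\pi v/2-t)=\sin^2(\pi v/2)+(-1)^v\sin^2t
$$
at $t=\pi v^2/N$, divided by $\sin^2(\pi v/N)$. Moreover,
$$
\sum_{v\in V}F(n,v)=\sum_{j,k=0}^{n-1}\ \sum_{v\in V}e^{2\pi i(j-k)v/N}=n^2,
$$
because the inner sum is a geometric series with $n$ terms and ratio $e^{2\pi i(j-k)/n}$, which vanishes unless $j=k$. Including the even shifts, we obtain
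$$
\sum_{u=1}^{N-1}|C_X(u)|^2=n^2+\sum_{v\in V}(-1)^vf(v)+\sum_{u\text{ even}}f(u).
$$
Each of the last two sums runs over distinct residues modulo $N$, so each has modulus at most $T$. Multiplying by $2/N^2$ gives
$$
\bigl|\operatorname{ADF}(X)-\tfrac12\bigr|\le\frac{4T}{N^2}\le\frac{8}{\sqrt N}.\qquad\blacksquare
$$

**Remark (the rate is sharp).** For either pair and even $u$ with $0<u<N$, (4) gives
$$
|C_X(u)+C_Y(u)|^2=4(\operatorname{Re}C_X(u))^2\ge4f(u)-4.
$$
For $0<u\le\sqrt{N/2}$, the bounds $2x/\pi\le\sin x\le x$ on $[0,\pi/2]$ give $f(u)\ge(2u/\pi)^2$. Keeping only the even shifts in this range in (2) shows that $\operatorname{PSC}(X,Y)-1\ge cN^{-1/2}$ for some constant $c>0$ and all large $N$.

## 3. Supplement: all limiting triples

Günther and Schmidt ask which triples
$$
(\alpha,\beta,\gamma)=\lim_{N\to\infty}\bigl(\operatorname{ADF}(A_N),\operatorname{ADF}(B_N),\operatorname{CDF}(A_N,B_N)\bigr)
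$$
arise from unimodular pairs of increasing length with $\operatorname{PSC}(A_N,B_N)\to1$. Their examples are $(0,0,1)$, $(\frac12,\frac12,\frac12)$ and the Rudin–Shapiro triple $(\frac13,\frac13,\frac23)$. Katz and Moore [KM] obtain the last triple for many more families of Golay pairs. I know of no earlier complete answer.

**Theorem 2.** *A triple $(\alpha,\beta,\gamma)\in\mathbb R^3$ arises in this way if and only if $\alpha,\beta,\gamma\ge0$ and $\sqrt{\alpha\beta}+\gamma=1$.*

The construction uses a classical idea from radar design (see [F]): the power of a chirp in a frequency band is proportional to the time it spends there.

*Proof.* Necessity is clear. For sufficiency, define on $[0,1]$
$$
P_A(t)=\Bigl|\sum_ja_je^{-2\pi ijt}\Bigr|^2=\sum_uC_A(u)e^{2\pi iut}.
$$
By Parseval's identity and (1),
$$
\operatorname{ADF}(A)=\int_0^1\Bigl(\frac{P_A}N-1\Bigr)^2,\qquad
\operatorname{CDF}(A,B)=1+\int_0^1\Bigl(\frac{P_A}N-1\Bigr)\Bigl(\frac{P_B}N-1\Bigr).\tag{6}
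$$

*One chirp.* Fix an interval $I=[s,s+\delta]\subset[0,1]$ with $0<\delta<1$. Let $W=W(I,L)$ have entries $e^{2\pi isj+\pi i\delta j^2/L}$ for $0\le j<L$. For fixed $u\ge0$, as $L\to\infty$, convergence of Riemann sums gives
$$
\frac{C_W(u)}L=\frac1L\sum_{j=0}^{L-u-1}e^{-2\pi iu(s+\delta(j+u/2)/L)}\longrightarrow\frac1\delta\int_Ie^{-2\pi iut}\,dt.
$$
For $0<u<L$, summing the geometric series and using the concavity of sine on $[0,\pi]$ gives
$$
\frac{|C_W(u)|}L\le\frac1{L\sin(\pi\delta u/L)}\le\frac1{u\sin\pi\delta}.
$$
Also $C_W(u)=0$ for $u\ge L$, and negative shifts follow by conjugation. The bound is square-summable, so dominated convergence and Parseval's identity show that
$$
P_W/L\to\mathbf 1_I/\delta\quad\text{in }L^2[0,1].\tag{7}
$$

*Two chirps.* Let $I=[0,\delta]$, $J=[\delta,1]$ and $p\in[0,1]$. Choose integers $L=L(N)$ such that $L/N\to p$ and both $L$ and $N-L$ tend to infinity. Let $A_N$ be the concatenation of $U=W(I,L)$ and $U'=W(J,N-L)$. Then
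$$
|P_{A_N}-P_U-P_{U'}|^2\le4P_UP_{U'}.
$$
Since $I\cap J$ has measure zero, (7) gives $N^{-2}\int_0^1P_UP_{U'}\to0$. Hence, in $L^2[0,1]$,
$$
\frac{P_{A_N}}N-1\longrightarrow\frac p\delta\mathbf 1_I+\frac{1-p}{1-\delta}\mathbf 1_J-1=(p-\delta)h,
\qquad\text{where } h=\frac{\mathbf 1_I}\delta-\frac{\mathbf 1_J}{1-\delta}.
$$
Here $\int_0^1h^2=\sigma^{-2}$ with $\sigma=\sqrt{\delta(1-\delta)}$. Construct $B_N$ in the same way with $q\in[0,1]$ in place of $p$. By (6), the limiting triple is
$$
\Bigl(\frac{(p-\delta)^2}{\sigma^2},\ \frac{(q-\delta)^2}{\sigma^2},\ 1+\frac{(p-\delta)(q-\delta)}{\sigma^2}\Bigr).
$$

*Choice of parameters.* The hypotheses give $\alpha\beta\le1$. So there is $\delta\in(0,1)$ with $\alpha\le(1-\delta)/\delta$ and $\beta\le\delta/(1-\delta)$. Then $p=\delta+\sigma\sqrt\alpha$ and $q=\delta-\sigma\sqrt\beta$ lie in $[0,1]$, and the limiting triple is $(\alpha,\beta,1-\sqrt{\alpha\beta})$. $\blacksquare$

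## References

[FJK] H. Fiedler, W. Jurkat and O. Körner, *Asymptotic expansions of finite theta series*, Acta Arith. 32 (1977), 129–146.

[F] E. N. Fowle, *The design of FM pulse compression signals*, IEEE Trans. Inform. Theory 10 (1964), 61–67.

[GS] C. Günther and K.-U. Schmidt, *Sequence pairs with asymptotically optimal aperiodic correlation*, IEEE Trans. Inform. Theory 65 (2019); arXiv:1803.08404.

[KM] D. J. Katz and E. Moore, *Sequence pairs with lowest combined autocorrelation and crosscorrelation*, arXiv:1711.02229 (version of March 2022).

[LL] H. Liu and Z. Liu, *An explicit upper bound of generalized quadratic Gauss sums and its applications for asymptotically optimal aperiodic polyphase sequence design*, arXiv:2601.16599.

[M] I. Mercer, *Merit factor of Chu sequences and best merit factor of polyphase sequences*, IEEE Trans. Inform. Theory 59 (2013), 6083–6086.

[N] D. J. Newman, *An $L^1$ extremal problem for polynomials*, Proc. Amer. Math. Soc. 16 (1965), 1287–1290.

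[P] R. B. Paris, *An asymptotic expansion for the generalised quadratic Gauss sum revisited*, J. Class. Anal. 5 (2014).

[PS] M. B. Pursley and D. V. Sarwate, *Bounds on aperiodic cross-correlation for binary sequences*, Electron. Lett. 12 (1976), 304–305.

[S] K.-U. Schmidt, *On a problem due to Littlewood concerning polynomials with unimodular coefficients*, J. Fourier Anal. Appl. 19 (2013); arXiv:1302.2766.
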